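\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\bsr}{\operatorname{bsr}}
\newcommand{\ltsr}{\operatorname{ltsr}}
\newcommand{\rtsr}{\operatorname{rtsr}}
\newcommand{\sint}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}

\title{Stable ranks of semicrossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Z^d$ act freely on a compact metric space $X,$
and let $A$ be the semicrossed product of $C(X)$ by $\N^d.$
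We show that the Bass stable rank of $A$ is
$\lfloor \dim (X)/2 \rfloor + 1,$
and that its left and right topological stable ranks
both equal the larger of this number and~$2.$
In contrast with the polydisc algebras, the answers do not depend on~$d.$
This determines the stable ranks for every aperiodic homeomorphism.
For irrational rotations and for Cantor minimal systems,
we obtain a noncommutative form of the theorem that the disc algebra has
Bass stable rank one.

It follows that every causal convolution system on $\Z^d$
with a coprime factorization over the polydisc algebra
is stabilized by a periodic controller with finite memory,
even when no stable translation invariant controller exists.
\end{abstract}

\maketitle

\section{Introduction}

The semicrossed product of a homeomorphism of $X$
is the nonselfadjoint operator algebra generated by $C(X)$
and the unitary which implements the homeomorphism.
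These algebras go back to Arveson and Josephson~\cite{AJ}
and to Peters~\cite{Pe1}.
They retain much more information than C*-crossed products do:
Davidson and Katsoulis~\cite{DK} proved that the algebra determines the
homeomorphism up to conjugacy.
When $X$ is a point one gets the disc algebra,
and it is natural to ask which of its properties survive in general.

Stable rank is a basic case.
The Bass and topological stable ranks agree for C*-algebras~\cite{HV},
but not for the disc algebra.
Its topological stable rank is two~\cite{Rf},
while Jones, Marshall, and Wolff~\cite{JMW}
and Corach and Su\'{a}rez~\cite{CS1}
proved that its Bass stable rank is one.
For the polydisc algebra in $d$ variables,
the two ranks are $d + 1$ and $\lfloor d/2 \rfloor + 1$ (see~\cite{CS2}).
On the selfadjoint side,
the crossed product by a minimal homeomorphism of an infinite space
has stable rank one, by Putnam~\cite{Pt2} for the Cantor set
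and by Alboiu and Lutley~\cite{AL} in general.
Li and Niu~\cite{LN} treat free minimal actions of $\Z^d.$
The problem for semicrossed products was taken up by Peters~\cite{Pe2},
who showed that the invertible elements are not dense.
Later work on nest algebras \cite{DLMR},~\cite{DJ}
showed that the left and right topological stable ranks
of a triangular algebra can differ, one of them being infinite.
To our knowledge, the ranks of semicrossed products
by minimal homeomorphisms have not been determined,
even for irrational rotations.

We compute them here for all free actions of $\Z^d.$
With $A$ the semicrossed product, the result is
\[
\bsr (A) = \big\lfloor \tfrac{1}{2} \dim (X) \big\rfloor + 1,
\qquad
\ltsr (A) = \rtsr (A) = \max \big( 2, \, \bsr (A) \big),
\]
where $\dim (X)$ is the covering dimension and may be infinite.
See Theorems~\ref{TBass} and~\ref{TTop}.
The same formulas hold for the $\ell^1$ and $L^p$ operator versions of $A.$
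The proofs need no function theory and no minimality.
They do need freeness, and so they do not recover
the theorem about the disc algebra.

Here is the main idea, for a pair $(f, g)$ with $a f + b g = 1$
and $\dim (X) \leq 1.$
Elements of $A$ are lower triangular matrices along the orbits.
We may take $a$ and $b$ to be band matrices,
with the diagonal of $a$ invertible.
Break the orbits along the boundaries of large boxes,
by deleting the entries of $a$ and $b$ which lead out of a box.
This makes $a$ invertible.
The resulting change in $a f + b g$ is not small.
However, an increasing path cannot return to a box it has left,
so a fixed power of the change is small,
and $a f + b g$ stays invertible.
For the topological stable rank,
we observe that two band matrices have many linear relations among their rows.
A small perturbation turns each relation into a row
which isolates one point on the boundary of a box.

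Breaking orbits is due to Putnam~\cite{Pt1}.
Its use on finite dimensional spaces,
together with Kulesza's general position theorem~\cite{Kl},
appears in the work of Lin and Phillips~\cite{LP}.
We use Szab\'{o}'s form of general position for group actions~\cite{Sz}.
Our cutting operation is also related to the periodic controllers of
Khargonekar, Poolla, and Tannenbaum~\cite{KPT}
for finite dimensional systems in one time variable.

Section~\ref{Sec:Thin} sets up notation
and constructs the subsets of $X$ that we need.
The Bass stable rank is computed in Section~\ref{Sec:Bass}
and the topological stable ranks in Section~\ref{Sec:Top}.
Section~\ref{Sec:Ex} contains examples and the application to stabilization.

Throughout, $\N = \{ 0, 1, 2, \ldots \},$
intervals are intervals of integers,
$|v|$ is the maximum norm of $v \in \Z^d,$
and $e_1, \ldots, e_d$ is the standard basis.
We recall the definitions of the ranks.

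\begin{dfn}
Let $A$ be a unital Banach algebra.
A tuple $(f_1, \ldots, f_n) \in A^n$ is \emph{left unimodular}
if $\sum_i A f_i = A.$
\begin{itemize}
\item[(1)]
The \emph{Bass stable rank} $\bsr (A)$ is the least $n \geq 1$ such that,
for every left unimodular $(f_1, \ldots, f_n, g),$
some tuple $(f_1 + h_1 g, \ldots, f_n + h_n g),$ with $h_i \in A,$
is left unimodular.
\item[(2)]
The \emph{left topological stable rank} $\ltsr (A)$ is the least $n \geq 1$
such that the left unimodular tuples are dense in $A^n.$
The number $\rtsr (A)$ is defined in the same way using right ideals.
\end{itemize}
\end{dfn}

None of these numbers increases on passing to a quotient,
and for $C(X)$ all three equal $\lfloor \dim (X)/2 \rfloor + 1.$
See \cite{Va} and~\cite{Rf}.

\section{Semicrossed products and sets with thin boundary}\label{Sec:Thin}

Let $\Z^d$ act freely and continuously
on a nonempty compact metric space $X.$
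We write the action as $(v, x) \mapsto v \cdot x.$
Each orbit is a copy of $\Z^d,$
so it carries the distance $|v|$ between $x$ and $v \cdot x,$
and the order in which $x \leq v \cdot x$ exactly when $v \in \N^d.$
``Distance'' always refers to this orbit distance,
and ``diameter'' to the metric of $X.$
A set is \emph{$R$-separated} if any two distinct points of it
in the same orbit are at distance at least~$R.$

\begin{ntn}
Let $\cP$ be the subalgebra of the algebraic crossed product
consisting of the finite sums
$a = \sum_{k \in \N^d} u^k a_k$ with $a_k \in C(X).$
We call its elements polynomials.
Set $a (k \cdot x, \, x) = a_k (x),$
and $a (y, x) = 0$ for all other pairs.
Multiplication is then given by
\[
(a b) (z, x) = \sum_y a (z, y) \, b (y, x).
\]
We say that $a$ has degree at most $w$ if $a_k = 0$ whenever $|k| > w.$
The map $E (a) = a_0$ is a unital homomorphism from $\cP$ onto $C(X).$
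\end{ntn}

\begin{dfn}\label{DAdm}
An \emph{admissible completion} of $\cP$
is a Banach algebra $A,$ containing $\cP$ as a dense subalgebra, such that:
\begin{itemize}
\item[(1)]
$\| u^k \ph \| \leq \| \ph \|_{\infty}$ for $k \in \N^d$ and $\ph \in C(X).$
\item[(2)]
$E$ extends to a bounded map $A \to C(X).$
\item[(3)]
$\| u^k a \| = \| a u^k \| = \| a \|$ for $k \in \N^d$ and $a \in A.$
\end{itemize}
\end{dfn}

The \emph{semicrossed product} is the closure of $\cP$
in the C*-algebra $C(X) \rtimes \Z^d.$
It is an admissible completion.
So are $\ell^1 (\N^d, C(X))$
and the closures of $\cP$ in the reduced $L^p$ operator crossed products.

For the rest of this section, assume that $\dim (X) < \infty.$
The only dynamical result we quote is the following,
from Section~3 of~\cite{Sz}.
For $d = 1$ see also \cite{Kl} and~\cite{Li}.

\begin{thm}\label{TSz}
Every point of $X$ has arbitrarily small open neighborhoods
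whose boundaries meet each orbit in at most $\dim (X)$ points.
\end{thm}

Let $\cR$ be the collection of subsets of $X$
whose boundaries meet each orbit in a finite set.
It is a translation invariant Boolean algebra,
and it contains a base for the topology.
By freeness and compactness,
all sets of small enough diameter are $R$-separated.
Thus, for every $R,$
there is a finite partition of $X$ into $R$-separated members of $\cR$
of arbitrarily small diameter.

For $S \subset \{ 1, \ldots, d \},$
let $\Z^S$ be the subgroup generated by the $e_l$ with $l \in S.$

\begin{lem}\label{LMarker}
For every $S$ and every $N \geq 1$ there is $M \in \cR$
whose intersection with each $\Z^S$-orbit
is a maximal $N$-separated subset of that orbit.
\end{lem}

\begin{proof}
Partition $X$ into $N$-separated sets $P_1, \ldots, P_m \in \cR.$
Set $M_0 = \varnothing$ and
\[
M_j = M_{j - 1} \cup
  \Big( P_j \setminus \bigcup_{v \in \Z^S, \, |v| < N} v \cdot M_{j - 1} \Big).
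\]
Take $M = M_m.$
\end{proof}

For a finite set $\Sigma \subset \N^d \setminus \{ 0 \},$
a \emph{$\Sigma$-path} is a finite or infinite sequence $x_0, x_1, \ldots$
with $x_{t + 1} \in \Sigma \cdot x_t.$
The next lemma lets us replace members of $\cR$ by continuous functions.

\begin{lem}\label{LBlock}
Let $W_1, \ldots, W_p \in \cR,$
and suppose that every infinite $\Sigma$-path meets $\bigcup_{\nu} W_{\nu}.$
Then there are compact sets $K_{\nu} \subset \sint (W_{\nu})$ and $T \in \N$
such that every $\Sigma$-path with $T$ steps meets $\bigcup_{\nu} K_{\nu}.$
\end{lem}

\begin{proof}
Applying the hypothesis to tails,
we see that an infinite path meets $\bigcup_{\nu} W_{\nu}$ infinitely often.
Its points are distinct and lie in one orbit,
so only finitely many are in $\bigcup_{\nu} \partial W_{\nu}.$
Hence it meets $\bigcup_{\nu} \sint (W_{\nu}).$

Write $\sint (W_{\nu})$ as an increasing union of open sets $U_{\nu, T}$
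whose closures are contained in $\sint (W_{\nu}).$
The infinite paths form the compact space $X \times \Sigma^{\N}.$
For $T \in \N,$ consider the set of paths which meet
$\bigcup_{\nu} U_{\nu, T}$ within $T$ steps.
These sets form an increasing open cover, so one of them is the whole space.
Take $K_{\nu} = \overline{U_{\nu, T}}.$
\end{proof}

The last lemma of this section is needed only in Section~\ref{Sec:Top}.
A \emph{segment of length $\ell$ in direction~$l$}
is a set $\{ t e_l \cdot x \colon 0 \leq t < \ell \}.$

\begin{lem}\label{LLines}
Let $F \subset \Z^d$ be finite and let $\delta > 0.$
There are compact sets $Y_1, \ldots, Y_m \in \cR$ and $\ell \geq 1$ such that:
\begin{itemize}
\item[(1)]
The sets $v \cdot Y_j,$ for $v \in F$ and $1 \leq j \leq m,$
are disjoint and have diameter less than $\delta.$
\item[(2)]
$\bigcup_j Y_j$ meets every segment of length $\ell,$ in every direction.
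\end{itemize}
\end{lem}

\begin{proof}
Choose an integer $R > \max_{v, v' \in F} |v - v'|.$
Set $R' = 4 d R,$ and choose $L \geq R'$ with
$L/2 > 4 d R + 4 (2 R')^d.$
We construct $M_1, \ldots, M_d \in \cR$ in turn, such that:
$M_l$ is $R'$-separated;
its points are at distance at least $R$ from $M_1 \cup \cdots \cup M_{l - 1}$;
two of its points in one $\Z e_l$-orbit are at distance at least $L$;
and it meets every segment of length $3 L$ in direction~$l.$

To construct $M_l,$ start with the empty set.
Partition $X$ into finitely many $(3 L + R')$-separated members of $\cR,$
and treat them one after another.
Let $x$ be in the current member,
and suppose that $\{ t e_l \cdot x \colon 0 \leq t < 3 L \}$
contains no point previously put in $M_l.$
Then add the first point $t e_l \cdot x,$ with $L \leq t < 2 L,$
which is at distance at least $R$ from $M_1 \cup \cdots \cup M_{l - 1}$
and at distance at least $R'$ from the points previously put in $M_l.$

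We check that there is such a point.
For $i < l,$ the points of $M_i$ at distance less than $R$
from the middle third differ by at least $R'$ in coordinate~$l.$
So there are at most $L/R' + 2$ of them,
and each excludes fewer than $2 R$ values of $t.$
The relevant points of $M_l$ lie on at most $(2 R')^{d - 1}$ lines,
with at most four on each,
and each excludes fewer than $2 R'$ values.
At most $L/2 + 4 d R + 4 (2 R')^d < L$ values are excluded altogether.
Points added at the same stage are more than $L + R'$ apart.
Each stage uses only Boolean operations and translations.
So $M_l \in \cR,$ and it has the stated properties.

The set $\bigcup_l M_l$ is $R$-separated.
Partition it into sets $W_1, \ldots, W_m \in \cR$ so small that
$v \cdot W_j$ has diameter less than $\delta$ for all $v \in F.$
Apply Lemma~\ref{LBlock} with $\Sigma = \{ e_l \}$ for each $l.$
This gives compact sets $K_j \subset \sint (W_j)$
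whose union meets all segments of some length $\ell.$
By Theorem~\ref{TSz},
there are compact sets $Y_j \in \cR$ with $K_j \subset Y_j \subset W_j.$
\end{proof}

\section{The Bass stable rank of the semicrossed product}\label{Sec:Bass}

In this section, $A$ is an admissible completion of $\cP.$
We first define the cutting operation.

\begin{ntn}\label{NCut}
Let $N \geq 1,$ and let $\ph \colon X \to \mathbb{R}$
be a continuous function with $0 \leq \ph \leq 1$
which vanishes off an $N$-separated set.
For $z \in X$ set $B (z) = \{ v \cdot z \colon |v| \leq N \}.$
For $k \in \N^d$ define
\[
\gamma_k (x)
 = \prod_{z \colon x \in B (z), \; k \cdot x \notin B (z)} \big( 1 - \ph (z) \big)
 = \prod_{|v| \leq N, \; |v + k| > N} \big( 1 - \ph ((- v) \cdot x) \big).
\]
Then $\gamma_k$ is continuous, $0 \leq \gamma_k \leq 1,$ and $\gamma_0 = 1.$
For $a \in \cP$ set $a^{\flat} = \sum_k u^k \gamma_k a_k.$
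The map $a \mapsto a^{\flat}$ is linear, it fixes $1,$
and $(a \psi)^{\flat} = a^{\flat} \psi$ for $\psi \in C(X).$
\end{ntn}

\begin{lem}\label{LNil}
Suppose that $\dim (X) < \infty,$ and let $w, N \geq 1.$
Then $\ph$ can be chosen in Notation~\ref{NCut} so that
$c^{\flat}$ is nilpotent for every $c \in \cP$
of degree at most $w$ with $E (c) = 0.$
\end{lem}

\begin{proof}
Let $M$ be as in Lemma~\ref{LMarker}, with $S = \{ 1, \ldots, d \},$
and set $\Sigma = [0, w]^d \setminus \{ 0 \}.$
The sets $v \cdot M$ with $|v| \leq N$ cover $X.$
By Lemma~\ref{LBlock},
there are a compact set $K \subset \sint (M)$ and $T \in \N$ such that
every $\Sigma$-path with $T$ steps meets $B (z)$ for some $z \in K.$
Choose $\ph$ equal to $1$ on $K$ and zero off $M.$

A path can take at most $2 d N$ steps inside one box.
So every $\Sigma$-path with $T' = T + 2 d N + 1$ steps
has a step from some $x$ to $k \cdot x$ with $\gamma_k (x) = 0.$
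Each entry of $(c^{\flat})^{T'}$ is a sum of products along such paths,
and is therefore zero.
\end{proof}

The following proposition is the main step.

\begin{prp}\label{PCut}
Let $a_1, \ldots, a_n \in \cP$ and $f_1, \ldots, f_n \in A,$
and suppose that $\sum_i a_i f_i$ is invertible.
Then there is $N_0$ such that $\sum_i a_i^{\flat} f_i$ is invertible
for all $N \geq N_0$ and all $\ph$ as in Notation~\ref{NCut}.
\end{prp}

\begin{proof}
Multiplying the $f_i$ on the right by an invertible element,
we may assume that $\sum_i a_i f_i = 1.$
Then $\sum_i a_i^{\flat} f_i = 1 - \Delta,$ where
\[
\Delta = \sum_i (a_i - a_i^{\flat}) f_i.
\]
Set $D = 5^d.$
It suffices to prove that $\| \Delta^{D + 1} \| < 1.$

Let $C$ be the sum of the supremum norms
of all the coefficients of $a_1, \ldots, a_n.$
By Definition~\ref{DAdm}(1),
we have $\sum_i \| a_i - a_i^{\flat} \| \leq C,$ regardless of $N$ and $\ph.$
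Set $C' = C (1 + \max_i \| f_i \|),$
and choose $0 < \eta < 1$ with $(D + 1) C (C')^D \eta < 1.$
Choose $p_i \in \cP$ with $\| f_i - p_i \| < \eta.$
Let $w \geq 1$ bound the degrees of all the $a_i$ and $p_i,$
and set $N_0 = 2 w (D + 1).$
Given $N \geq N_0$ and $\ph,$ set
$\Delta_0 = \sum_i (a_i - a_i^{\flat}) p_i.$
Then $\| \Delta \|, \| \Delta_0 \| \leq C'$
and $\| \Delta - \Delta_0 \| \leq C \eta,$ so
\[
\| \Delta^{D + 1} - \Delta_0^{D + 1} \| \leq (D + 1) C (C')^D \eta < 1.
\]

We claim that $\Delta_0^{D + 1} = 0.$
A nonzero entry of this polynomial gives points
\[
x_0 \leq y_0 \leq x_1 \leq y_1 \leq \cdots \leq y_D \leq x_{D + 1},
\]
with consecutive points at distance at most $w,$
such that for each $t$ some entry
$(a_i - a_i^{\flat}) (x_{t + 1}, y_t)$ is nonzero.
So there are $z_0, \ldots, z_D$ with
\[
\ph (z_t) \neq 0, \qquad y_t \in B (z_t), \qquad x_{t + 1} \notin B (z_t).
\]
These points are distinct.
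Indeed, if $z_t = z_{t'}$ with $t < t',$
then $y_t \leq x_{t + 1} \leq y_{t'}$ and $y_t, y_{t'} \in B (z_t),$
which forces $x_{t + 1} \in B (z_t).$
Each $y_t$ is within distance $N_0$ of $x_0,$
so each $z_t$ is within distance $2 N$ of $x_0.$
But $[- 2 N, 2 N]^d$ is covered by $5^d$ translates of $[0, N)^d,$
so an $N$-separated subset of it has at most $D$ points.
This contradiction proves the claim, and the proposition.
\end{proof}

\begin{thm}\label{TBass}
Let $\Z^d$ act freely on a nonempty compact metric space $X,$
and let $A$ be the semicrossed product,
or any other admissible completion of $\cP.$
Then $\bsr (A) = \lfloor \dim (X)/2 \rfloor + 1.$
\end{thm}

\begin{proof}
The lower bound holds because $C(X)$ is a quotient of $A.$
So assume that $\dim (X) < \infty,$
set $n = \lfloor \dim (X)/2 \rfloor + 1,$
and let $(f_1, \ldots, f_n, g)$ be left unimodular.
Since $\bsr (C(X)) = n,$
after adding elements of $C(X) g$ to the $f_i$
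we may assume that there are $d_i \in C(X)$ with $\sum_i d_i E (f_i) = 1.$

Write $\sum_i r_i f_i + r g = 1$ with $r_i, r \in A,$
and set $z = 1 - \sum_i d_i f_i.$
Then $E (z) = 0$ and
\[
\sum_i (d_i + z r_i) f_i + z r g = 1.
\]
Since $E$ is bounded,
every element of $A$ is a limit of polynomials with the same image under $E.$
So there are $a_1, \ldots, a_n, b \in \cP,$ of degree at most $w$ say,
such that $E (a_i) = d_i$ and $\sum_i a_i f_i + b g$ is invertible.
Choose $N$ by Proposition~\ref{PCut}, and then $\ph$ by Lemma~\ref{LNil}.
The element $\sum_i a_i^{\flat} f_i + b^{\flat} g$ is invertible.

The polynomial $c = 1 - \sum_i a_i E (f_i)$ has degree at most $w,$
and $E (c) = 0.$
Hence $\sum_i a_i^{\flat} E (f_i) = 1 - c^{\flat}$ is invertible.
Set $h_i = E (f_i) (1 - c^{\flat})^{-1} b^{\flat}.$
Then
\[
\sum_i a_i^{\flat} (f_i + h_i g) = \sum_i a_i^{\flat} f_i + b^{\flat} g.
\]
Therefore $(f_1 + h_1 g, \ldots, f_n + h_n g)$ is left unimodular.
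\end{proof}

\section{The topological stable rank of the semicrossed product}\label{Sec:Top}

We prove more than is needed:
the approximating tuples have polynomial left inverses.

For $S \subset \{ 1, \ldots, d \},$ let $\cP_S \subset \cP$
be the subalgebra of polynomials involving only the $u^k$ with $k \in \Z^S.$
Deleting all other terms defines a homomorphism $\pi_S \colon \cP \to \cP_S.$
In particular, $\pi_{\varnothing} = E.$

\begin{prp}\label{PDense}
Suppose that $\dim (X) < \infty,$
and let $A$ be an admissible completion of $\cP.$
Let $n \geq \max \big( 2, \, \lfloor \dim (X)/2 \rfloor + 1 \big).$
Then the tuples $f \in \cP^n$ with $\sum_i \cP f_i = \cP$ are dense in $A^n.$
\end{prp}

\begin{proof}
Since $\ltsr (C(X)) \leq n,$ it is enough to approximate
a tuple $f \in \cP^n$ for which $E (f)$ is unimodular in $C(X).$
Let $w \geq 1$ bound the degrees of the $f_i.$
We make finitely many changes to $f,$ each as small as we please.

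\emph{Step 1: Linear relations among rows.}
Choose $q$ with $2 q^r > (q + w)^r$ for $1 \leq r \leq d.$
For nonempty $S \subset \{ 1, \ldots, d \},$
choose $p_S \in \Z^d$ such that the sets $p_S + [- w, q)^S$ are disjoint,
and let $F$ be their union.
Apply Lemma~\ref{LLines} with small $\delta,$
obtaining $Y_1, \ldots, Y_m$ and $\ell,$ and set $Y = \bigcup_j Y_j.$
By uniform continuity and the Tietze Extension Theorem,
a small change makes every coefficient of every $f_i$
constant on each set $v \cdot Y_j$ with $v \in F.$
The degrees are still at most $w,$ and $E (f)$ is still unimodular.

Fix $S \neq \varnothing$ and $j,$ and let $r$ be the cardinality of $S.$
For $z \in Y_j,$ consider the $2 q^r$ rows
\[
y \mapsto \pi_S (f_i) \big( (p_S + \tau) \cdot z, \, y \big),
\qquad i \in \{ 1, 2 \}, \quad \tau \in [0, q)^S.
\]
They are supported on the $(q + w)^r$ points $v \cdot z$
with $v \in p_S + [- w, q)^S,$
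and as functions of $v$ they do not depend on $z.$
So there are scalars $\lambda^{S, j}_{i, \tau},$
one of which is equal to $1,$ such that
\begin{equation}\label{ERel}
\sum_{i = 1}^{2} \sum_{\tau \in [0, q)^S}
   \lambda^{S, j}_{i, \tau} \, \pi_S (f_i) \big( (p_S + \tau) \cdot z, \, y \big) = 0
\qquad (z \in Y_j, \; y \in X).
\end{equation}
This relation involves only the rows indexed by
$Z_S = (p_S + [0, q)^S) \cdot Y,$
and the sets $Z_S$ are disjoint.

\emph{Step 2: The induction.}
We treat the nonempty sets $S$ one at a time,
in order of nondecreasing cardinality.
At stage $S$ we add to $f$ a small tuple $g$ such that:
\begin{itemize}
\item[(a)]
The $g_i$ involve only terms $u^k$ with $\{ l \colon k_l \neq 0 \} = S.$
\item[(b)]
$g_i (y, x) = 0$ unless $y \in Z_S.$
\item[(c)]
$\pi_S (f + g)$ is left unimodular in $\cP_S.$
\end{itemize}
By~(a), later stages do not change $\pi_S (f),$ and no stage changes $E (f).$
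By~(b), the relations~(\ref{ERel}) for $S$ still hold when stage $S$ begins.
Condition~(c) for $S = \{ 1, \ldots, d \}$ is the desired conclusion.

Now fix $S,$ of cardinality $r,$ and assume that the earlier stages are done.
For the rest of the proof we work in $\cP_S,$ and write $f$ for $\pi_S (f).$
Set $e = \sum_{l \in S} e_l,$
and let $I$ be the two sided ideal $u^e \cP_S = \cP_S u^e.$
For $l \in S,$ the tuple $\pi_{S \setminus \{ l \}} (f)$ is left unimodular.
So $\sum_i \cP_S f_i$ contains an element $1 - c_l$
with $c_l \in u^{e_l} \cP_S.$
Let $c \in I$ be the product of the $c_l.$
The identity $1 - x y = (1 - x) + x (1 - y)$
shows that there are $a_i \in \cP_S$ with
\begin{equation}\label{EBez}
\sum_i a_i f_i = 1 - c.
\end{equation}
Let $w' \geq 1$ bound the degree of $c,$
and set $\Sigma = [0, w']^S \setminus \{ 0 \}.$

\emph{Step 3: Assigning a relation to each boundary point.}
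For $N \geq w',$ set
\[
H = \{ v \in [- N, N]^S \colon v_l > N - w' \text{ for some } l \in S \}
\quad \text{and} \quad
\Gamma = [2 N, 3 N)^S.
\]
The set $H$ has at most $r w' (2 N + 1)^{r - 1}$ elements.
By Lemma~\ref{LLines}(2), each set $\Gamma \cdot z$ contains at least
$\lfloor N / \ell \rfloor N^{r - 1}$ points of $p_S \cdot Y.$
Fix $N$ so large that the second number exceeds the first.
Let $M$ be as in Lemma~\ref{LMarker} for $S$ and $N,$ and set $W = H \cdot M.$
Every infinite $\Sigma$-path meets $W$:
it starts in $[- N, N]^S \cdot z$ for some $z \in M,$
and its last point in this box is in $H \cdot z.$

Fix linear orders on $H$ and $\Gamma.$
Given $x \in W,$ write $x = v \cdot z$ with $z \in M$
and with $v \in H$ as early as possible.
If $v$ is the $t$-th element of $H,$
let $\iota (x)$ be the $t$-th point of $(\Gamma \cdot z) \cap (p_S \cdot Y).$
The sets $\Gamma \cdot z,$ for $z \in M,$ are disjoint, so $\iota$ is injective.
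The displacement from $x$ to $\iota (x)$ is determined by
the membership of $x$ in finitely many translates of $M$ and of the $Y_j.$
So there are a partition $W = \coprod_{\nu = 1}^p W_{\nu}$ into sets in $\cR,$
vectors $v_{\nu} \in [N, 4 N)^S,$ and indices $j (\nu),$ such that
\[
\iota (x) = v_{\nu} \cdot x \in p_S \cdot Y_{j (\nu)} \qquad (x \in W_{\nu}).
\]

By Lemma~\ref{LBlock}, there are continuous functions $\theta_{\nu}$
with $\supp (\theta_{\nu}) \subset \sint (W_{\nu}),$ and $T \in \N,$
such that $\theta = \sum_{\nu} \theta_{\nu}$
takes the value $1$ somewhere on every $\Sigma$-path with $T$ steps.
It follows that
\begin{equation}\label{ENil}
\big( c (1 - \theta) \big)^{T + 1} = 0.
\end{equation}

\emph{Step 4: The perturbation.}
Write $\lambda^{\nu} = \lambda^{S, j (\nu)},$
and choose $(i_{\nu}, \tau_{\nu})$
with $\lambda^{\nu}_{i_{\nu}, \tau_{\nu}} = 1.$
For small $\eta > 0,$ set
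\[
g_i = \eta \sum_{\nu \colon i_{\nu} = i} u^{v_{\nu} + \tau_{\nu}} \theta_{\nu}.
\]
Conditions (a) and~(b) are clear.
Let $J = \sum_i \cP_S (f_i + g_i)$ and $\kappa = 4 N + q.$
We claim that
\begin{equation}\label{EObs}
u^{\kappa e} \theta_{\nu} \in J \qquad (1 \leq \nu \leq p).
\end{equation}

Fix $\nu.$
Choose $\psi \in C(X)$ which vanishes off $W_{\nu}$
and satisfies $\psi \theta_{\nu} = \theta_{\nu}.$
For $i = 1, 2,$ define $b_i \in \cP_S$ by
\[
b_i \big( \kappa e \cdot x, \, (v_{\nu} + \tau) \cdot x \big)
  = \lambda^{\nu}_{i, \tau} \psi (x)
\qquad (x \in X, \; \tau \in [0, q)^S),
\]
all other entries being zero.
This makes sense because $v_{\nu} + \tau \leq \kappa e.$
For $x \in W_{\nu},$ the point $z = (v_{\nu} - p_S) \cdot x$ is in $Y_{j (\nu)}.$
So~(\ref{ERel}) gives $b_1 f_1 + b_2 f_2 = 0.$

Next, with $x$ and $z$ as above,
suppose that $g_i$ has a nonzero entry in the row
$(v_{\nu} + \tau) \cdot x = (p_S + \tau) \cdot z$
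and in a column $x' \in W_{\nu'}.$
Then $(p_S + \tau) \cdot z = (p_S + \tau_{\nu'}) \cdot z',$
where $z' = (v_{\nu'} - p_S) \cdot x' \in Y.$
Lemma~\ref{LLines}(1) gives $\tau = \tau_{\nu'}$ and $z = z'.$
Thus $\iota (x) = \iota (x'),$
whence $x' = x,$ $\nu' = \nu,$ and $i = i_{\nu}.$
The entry in question is $\eta \theta_{\nu} (x).$
Therefore $b_1 g_1 + b_2 g_2 = \eta u^{\kappa e} \theta_{\nu},$
which proves~(\ref{EObs}).

\emph{Step 5: Verification of~(c).}
By~(\ref{EBez}), the left ideal $J$ contains
\[
\sum_i a_i (f_i + g_i)
 = \big[ 1 - c (1 - \theta) \big]
   - \sum_{\nu} \big( c - \eta a_{i_{\nu}} u^{v_{\nu} + \tau_{\nu}} \big) \theta_{\nu}.
\]
By~(\ref{ENil}), the term in square brackets is invertible in $\cP_S.$
Multiplying on the left by its inverse, we get $1 - s \in J,$
where $s = \sum_{\nu} s_{\nu} \theta_{\nu}$ with $s_{\nu} \in I.$
Hence $1 - s^{\kappa} \in J.$
On the other hand,
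$s^{\kappa - 1} s_{\nu} \in I^{\kappa} \subset \cP_S u^{\kappa e},$
so~(\ref{EObs}) gives
\[
s^{\kappa} = \sum_{\nu} (s^{\kappa - 1} s_{\nu}) \theta_{\nu} \in J.
\]
Thus $1 \in J.$
This finishes stage $S,$ and with it the proof.
\end{proof}

\begin{thm}\label{TTop}
Let $\Z^d$ act freely on a nonempty compact metric space $X,$
and let $A$ be the semicrossed product,
or any other admissible completion of $\cP.$
Then
\[
\ltsr (A) = \rtsr (A) = \max \big( 2, \, \lfloor \dim (X)/2 \rfloor + 1 \big).
\]
\end{thm}

\begin{proof}
The opposite algebra of $A$ is an admissible completion for the inverse action,
so we need only consider $\ltsr (A).$
The upper bound is Proposition~\ref{PDense},
and the quotient map $E$ gives $\ltsr (A) \geq \lfloor \dim (X)/2 \rfloor + 1.$

If $\ltsr (A) = 1,$ then the invertible elements are dense,
by Proposition~3.1 of~\cite{Rf}.
Set $v = u^{e_1},$ and choose invertible elements $a_j \to v.$
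Definition~\ref{DAdm}(3) gives
\[
\| a_j^{-1} \| = \| v a_j^{-1} \| \leq 1 + \| v - a_j \| \cdot \| a_j^{-1} \|.
\]
So the inverses are bounded, and $v$ is invertible.
This is impossible, since $E (v) = 0.$
\end{proof}

\section{Examples}\label{Sec:Ex}

By Theorems~\ref{TBass} and~\ref{TTop},
the Bass and topological stable ranks of the semicrossed product by a free action
differ exactly when $\dim (X) \leq 1.$

\begin{exa}
Let $h$ be an irrational rotation of the circle, a Denjoy homeomorphism,
or a minimal homeomorphism of the Cantor set.
Then the semicrossed product has Bass stable rank~$1$
and left and right topological stable rank~$2.$
The same is true for the action of $\Z^d$ on the circle
by $d$ rationally independent rotations.
\end{exa}

\begin{exa}
Let $h$ be a minimal homeomorphism of the $m$-torus, with $m \geq 2.$
All three ranks of the semicrossed product equal $\lfloor m/2 \rfloor + 1,$
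although the C*-algebra it generates has stable rank one~\cite{AL}.
For a minimal homeomorphism of an infinite dimensional space,
all three are infinite, even if the mean dimension is zero.
\end{exa}

In control theory, a unimodular pair $(f, g)$
is a coprime factorization of the system $g f^{-1}.$
An element $h$ of the algebra for which $f + h g$ is invertible
is a stabilizing controller which is itself stable.
Regard elements of the polydisc algebra $A (\mathbb{D}^d)$
as convolution operators on $\ell^2 (\Z^d).$
Call an operator \emph{causal} if its matrix entry at $(y, x)$
vanishes unless $y - x \in \N^d.$

\begin{cor}\label{CPer}
Let $f, g \in A (\mathbb{D}^d)$ have no common zero on the closed polydisc.
Then there is a causal band operator $h$ on $\ell^2 (\Z^d),$
commuting with the translations in a subgroup of finite index,
such that $f + h g$ has a bounded causal inverse.
\end{cor}

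\begin{proof}
Let $\Z^d$ act by translation on the product $X$
of $d$ copies of the $2$-adic integers,
and let $A$ be the semicrossed product.
The commuting unitaries $u^{e_l}$ define a homomorphism
$A (\mathbb{D}^d) \to A.$
By Gelfand theory, $(f, g)$ is unimodular in $A (\mathbb{D}^d),$
and hence in $A.$
Theorem~\ref{TBass} gives $h \in A$ such that $f + h g$ is left invertible.
Rings of Bass stable rank one are directly finite, so $f + h g$ is invertible.
Invertibility is an open condition,
so we may take $h$ to be a polynomial with locally constant coefficients.
Now apply the regular representation associated with the orbit of~$0.$
\end{proof}

\begin{exa}
For $d \geq 2,$ the controller cannot in general be translation invariant.
Take $f = z_1$ and $g = z_1 z_2 - \frac{1}{2}.$
For every $h \in A (\mathbb{D}^2),$
the function $f + h g$ has winding number one on the loop
$t \mapsto (e^{i t}, \frac{1}{2} e^{- i t}),$
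so it has a zero in the closed bidisc.
In particular, Theorem~\ref{TBass} fails for the trivial action on a point.
\end{exa}

We close with a question that our method does not reach.
Let $h$ be a homeomorphism which has periodic points.
Are the stable ranks of its semicrossed product determined by $\dim (X)$
and the dimensions of the sets of points of each period?

\end{document}
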